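\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Ktop}{\operatorname{K}^{\operatorname{top}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

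\begin{document}

\title[Connes-Kasparov with coefficients]{The Connes-Kasparov conjecture
with coefficients and Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Baum-Connes conjecture with arbitrary coefficients holds
for all almost connected groups if and only if the K-theory of their twisted
reduced crossed products is invariant under deformation of the twist. It even
suffices that Weyl quantization on $\RR^{2n}$ be injective on the K-theory of
reduced crossed products by $\Sp_{2n}(\RR)$. The conjecture itself is left
open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

The subject of this paper is the Baum-Connes conjecture with arbitrary
coefficients for almost connected groups. We show that it is equivalent to an
equivariant form of Bott periodicity.

\begin{thm}\label{thm-main}
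The following statements are equivalent.
\begin{enumerate}
\item Every second countable almost connected group satisfies the Baum-Connes
conjecture with arbitrary coefficients.
\item If $H$ is a connected Lie group, $A$ is an $H$-algebra and $c$ is a
continuous real valued $2$-cocycle on $H$, then every evaluation map of the
field of twisted reduced crossed products $A\rtimes_{r,e^{itc}}H$,
$t\in[0,1]$, induces an isomorphism in $\K$-theory.
\item For every $n\geq1$ and every algebra $A$ with an action of
$G=\Sp_{2n}(\RR)$, the Weyl quantization map
$$\theta_A:\K_*\big((C_0(\RR^{2n})\otimes A)\rtimes_rG\big)\to
\K_*\big((\cK(L^2(\RR^n))\otimes A)\rtimes_rG\big)$$
is injective.
\end{enumerate}
\end{thm}

For coefficients in the compact operators, statement (i) is the theorem of
Chabert, Echterhoff and Nest \cite{CEN}, which builds on work of Kasparov,
Wassermann \cite{Was} and Lafforgue \cite{Laf1}. With arbitrary coefficients
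the conjecture is known for groups with the Haagerup property \cite{HK} and
for hyperbolic groups \cite{Laf3}. To our knowledge it is open for every
simple Lie group of real rank at least two, where strong property (T)
obstructs the existing methods \cite{Laf2}. Statement (i) would imply the
conjecture for all discrete subgroups of connected Lie groups. The
counterexamples of \cite{HLS} and \cite{OAI} do not affect it, since the groups
used there are not exact.

We fall short of deciding the conjecture. None of the three statements is
proved here, and no group is added to those known to satisfy (i). What is new
is the implication (iii)$\Rightarrow$(i), together with the description of the
obstruction in Theorem \ref{thm-main1} below.

The implication (i)$\Rightarrow$(ii) is essentially due to Echterhoff, L\"uck,
Phillips and Walters \cite{ELPW}, and Theorem \ref{thm-main} is a converse to
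their result. Without the group, the quantization map is the inverse of the
Bott map, as studied by Elliott, Natsume and Nest \cite{ENN}. It is also well
known that the assembly map can be described by contracting $G$ to its Cartan
motion group (see \cite{BCH, Co}). That deformation ends at an amenable group.
In (iii), by contrast, $G$ stays fixed, only the multiplication on $\RR^{2n}$
is deformed, and no proper action occurs.

Theorem \ref{thm-main} will follow from a statement about one group and one
coefficient algebra. Throughout, groups are second countable and locally
compact, and coefficient algebras are separable. We say that $H$ satisfies
{\em BC for $A$} if the assembly map
$\mu_A:\Ktop_*(H,A)\to\K_*(A\rtimes_rH)$ is bijective, and that $H$ satisfies
{\em BCC} if this holds for every $H$-algebra $A$. If $H$ is a closed subgroup
of an almost connected group, then $\mu_A$ is injective and Kasparov's
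idempotent $\gamma$ projects onto its image. So the obstruction to BC is the
group
$$Q_*(H,A):=(1-\gamma)\cdot\K_*(A\rtimes_rH).$$
For $H\subseteq\Sp_{2n}(\RR)$ let $\theta^m_A$ be the quantization map for $m$
copies of $\RR^{2n}$ with the diagonal action (see \S\ref{sec-weyl}). It is
defined on $\K_*\big((C_0(\RR^{2nm})\otimes A)\rtimes_rH\big)$. We write
$z\mapsto z(0)\in \K_*(A\rtimes_rH)$ for evaluation at the origin.

\begin{thm}\label{thm-main1}
Suppose that $\Sp_{2n-2}(\RR)$ satisfies BCC. (By \cite{HK} this is true for
$n\leq2$.) Let $H$ be a closed subgroup of $\Sp_{2n}(\RR)$ and let $A$ be an
$H$-algebra.
\begin{enumerate}
\item The map $z\mapsto z(0)$ embeds $\ker\theta^m_A$ into $Q_*(H,A)$, and
every element of $Q_*(H,A)$ lies in the image for all sufficiently large $m$.
\item $H$ satisfies BC for $A$ if and only if $\theta^2_A$ is injective. In
that case $\theta^2_A$ is bijective.
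\end{enumerate}
\end{thm}

Thus the classes which violate the conjecture are exactly the values at the
origin of the classes destroyed by quantization. For arithmetic groups this
gives a criterion which involves only twisted group algebras of discrete
groups. Let $\Gamma\subseteq\Sp_4(\ZZ)$ act diagonally on
$\ZZ^8=\ZZ^4\oplus\ZZ^4$, let $\sigma$ be the sum of the two standard
symplectic forms, and put $c((v,g),(w,h))=\frac12\sigma(v,gw)$. The algebras
$C_r^*(\ZZ^8\rtimes\Gamma,e^{itc})$ are reduced crossed products of
noncommutative tori by $\Gamma$.

\begin{cor}\label{cor-tori}
Let $\Gamma$ be a subgroup of $\Sp_4(\ZZ)$. Suppose that for one value
$s\in(0,1]$ the evaluation at $s$ of the field
$C_r^*(\ZZ^8\rtimes\Gamma,e^{itc})$, $t\in[0,1]$, is injective on $\K$-theory.
Then $\Gamma$ satisfies BC for $\CC$.
\end{cor}

The proof of Theorem \ref{thm-main1} has two parts. First, the Mackey machine
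of \cite{CE, CEN} shows that an obstruction class extends to a compactly
supported class on the cone $C$ of positive semi-definite forms on $\RR^{2n}$.
Second, $C$ is the common classical limit of the quadratic observables of $m$
oscillators, uniformly in $m$. Hence the pull-backs of the extended class to
all the spaces $\RR^{2nm}$ can be quantized with one value of Planck's
constant. The zero-point energy grows linearly in $m$, and so the quantized
class vanishes for large $m$. That quadratic observables become classical for
large $m$ is a familiar idea in physics (see \cite{Y}). We handle them through
their resolvents, as Buchholz and Grundling \cite{BG} do for linear
observables.

In \S\ref{sec-prel} we state the known results we need and reduce to the
symplectic groups. The quantization maps are defined in \S\ref{sec-weyl}. The
two parts of the argument occupy \S\ref{sec-cone} and \S\ref{sec-uniform}, and
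they are combined in \S\ref{sec-general}. Corollary \ref{cor-tori} is proved in
\S\ref{sec-tori}.

\section{Some preliminaries and first reductions}\label{sec-prel}

Let $H$ be a closed subgroup of an almost connected group. Then $H$ is exact
\cite{KW} and has a $\gamma$-element \cite{Kas}. Multiplication with $\gamma$
commutes with the maps induced by equivariant homomorphisms and Morita
equivalences. Moreover, a short exact sequence of $H$-algebras induces a
six-term exact sequence of the groups $Q_*(H,\cdot)$, and $\rtimes_rH$ commutes
with inductive limits (\cite[Lemmas 3.2 and 2.4]{CEN}; numbers refer to the
preprint version of October 2001). We also use the following results.

\begin{thm}\label{thm-known}
Let $G$ be a group and let $H$ be a closed subgroup.
\begin{enumerate}
\item $H$ satisfies BC for $A$ if and only if $G$ satisfies BC for
$\Ind_H^GA$ \cite[Theorem 2.2]{CE}. In particular, BCC passes to closed
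subgroups.
\item If $B$ is a $G$-algebra and there is a continuous equivariant map
$\widehat B\to G/H$, then $B\cong\Ind_H^GA$ for some $H$-algebra $A$ \cite{E}.
\item Suppose that $G$ has a $\gamma$-element, and that $N$ is an amenable
closed normal subgroup such that $G/N$ is almost connected and satisfies BCC.
Then $G$ satisfies BCC.
\item If an equivariant homomorphism $A\to B$ induces isomorphisms
$\K_*(A\rtimes L)\cong\K_*(B\rtimes L)$ for all compact subgroups
$L\subseteq G$, then it induces an isomorphism
$\Ktop_*(G,A)\cong\Ktop_*(G,B)$ (see \cite{CEO} and \cite[\S1]{ELPW}).
\end{enumerate}
\end{thm}

Part (iii) combines the extension theorem and the stabilization trick
\cite[Theorem 2.1(ii) and Proposition 2.2]{CEN} with the fact that amenable
groups satisfy BCC \cite{HK}.

Let $c$ be a continuous real $2$-cocycle on a group $H$ and let $A$ be an
$H$-algebra. We denote by $E(H,A,c)$ the twisted reduced crossed product of
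$C([0,1],A)$ by $H$ for the cocycle $t\mapsto e^{itc}$. This is the field in
Theorem \ref{thm-main}(ii), with evaluation maps
$$\ev_t:E(H,A,c)\to A\rtimes_{r,e^{itc}}H.$$
The next result is proved in \cite{ELPW} for $A=\CC$, and the argument is the
same in general.

\begin{prop}\label{prop-elpw}
If $H$ satisfies BCC, then each $\ev_t$ induces an isomorphism in $\K$-theory.
\end{prop}
\begin{proof}
Let $\lambda_t$ be the regular projective representation of $H$ with cocycle
$e^{-itc}$. Let $H$ act on $B=C([0,1],A\otimes\cK(L^2(H)))$ by the given action
on $A$ and by $\Ad\lambda_t$ in the fibre over $t$. Then
$B\rtimes_rH\cong E(H,A,c)\otimes\cK$, compatibly with the evaluations
\cite{PR}.

On a compact subgroup $L$, averaging gives a continuous function $b$ with
$c(g,h)=b(g)+b(h)-b(gh)$. So the action of $L$ on $C([0,1],\cK)$ is implemented
by the continuous family of unitary representations
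$g\mapsto e^{itb(g)}\lambda_t(g)$. It follows that
$B\rtimes L\cong C([0,1],(A\rtimes L)\otimes\cK)$, again compatibly with the
evaluations. Now apply Theorem \ref{thm-known}(iv) and BCC.
\end{proof}

\begin{lem}\label{lem-red}
If $\Sp_{2n}(\RR)$ satisfies BCC for all $n$, then so does every almost
connected group.
\end{lem}
\begin{proof}
An almost connected group $G$ has a compact normal subgroup whose quotient $G'$
is a Lie group with finitely many components. Let $\mathfrak s$ be the quotient
of the Lie algebra of $G'$ by its radical. The kernel of
$G'\to\Aut(\mathfrak s)$ is virtually solvable, so the kernel $N$ of
$G\to\Aut(\mathfrak s)$ is amenable. The image contains the identity component
of $\Aut(\mathfrak s)$. Hence $G/N$ is a closed subgroup of
$\GL(\mathfrak s)\subseteq\Sp(\mathfrak s\oplus\mathfrak s^*)$, and the lemma
follows from parts (i) and (iii) of Theorem \ref{thm-known}.
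\end{proof}

\section{The Weyl field and the quantization maps}\label{sec-weyl}

From now on $(W,\sigma)$ is a real symplectic vector space of dimension $2n$,
$G=\Sp(W)$, and $H$ is a closed subgroup of $G$. We put $V_m=W^m$ and use the
letter $\sigma$ also for the sum of the $m$ forms. Let $\cW_m$ be the twisted
crossed product of $C([0,1])$ by $V_m$ for the cocycle
$t\mapsto e^{it\sigma/2}$. It is a nuclear $C([0,1])$-algebra on which $G$
acts. For every $H$-algebra $A$ we have
\begin{equation}\label{eq-jacobi}
(\cW_m\otimes A)\rtimes_rH\cong E(V_m\rtimes H,A,c),\qquad
c((v,g),(w,h))=\tfrac12\sigma(v,gw),
\end{equation}
where $V_m$ acts trivially on $A$.

The fibre of $\cW_m$ at $0$ is $C_0(V_m^*)$. Let $X(v)$, $v\in V_m$, be the
generators of the Schr\"odinger representation on $L^2(\RR^{nm})$. For $t>0$
the representation $v\mapsto e^{i\sqrt tX(v)}$ identifies the fibre at $t$ with
$\cK_m:=\cK(L^2(\RR^{nm}))$, and $G$ acts on $\cK_m$ by conjugation with the
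$m$-th tensor power of the metaplectic representation (see \cite{Fo}). For even
$m$ this tensor power is a representation of $G$ itself, so that $\cK_m$ is
then equivariantly Morita equivalent to $\CC$.

These identifications give an equivariant exact sequence
$$0\to C_0((0,1],\cK_m)\to\cW_m\to C_0(V_m^*)\to0$$
whose ideal is equivariantly contractible. Since $H$ is exact, $\ev_0$ induces
an isomorphism on $\K_*((\cW_m\otimes A)\rtimes_rH)$. The {\em quantization
map} is
$$\theta^m_A:=\ev_{1*}\circ\,\ev_{0*}^{-1}:
\K_*\big((C_0(V_m^*)\otimes A)\rtimes_rH\big)\to
\K_*\big((\cK_m\otimes A)\rtimes_rH\big),$$
and $\theta_A:=\theta^1_A$. It commutes with $\gamma$, and it is natural in $A$
for equivariant homomorphisms and Morita equivalences. The maps $\ev_t$ with
$t>0$ are equivariantly homotopic. So for any $\delta\in(0,1]$ we may also
compute $\theta^m_A$ as $\ev_{\delta*}\circ\,\ev_{0*}^{-1}$ on the restriction
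of $\cW_m$ to $[0,\delta]$.

\begin{lem}\label{lem-theta}
Let $A$ be an $H$-algebra.
\begin{enumerate}
\item $\theta^m_A$ restricts to an isomorphism between the $\gamma$-parts.
\item Up to the order of the tensor factors,
$\theta^{m+k}_A=\theta^m_{\cK_k\otimes A}\circ\theta^k_{C_0(V_m^*)\otimes A}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $L\subseteq H$ is compact, then $V_m\rtimes L$ is amenable. By
\eqref{eq-jacobi} and Proposition \ref{prop-elpw}, $\ev_1$ induces an
isomorphism on $\K_*((\cW_m\otimes A)\rtimes L)$. By Theorem
\ref{thm-known}(iv) it induces an isomorphism on $\Ktop_*(H,\cW_m\otimes A)$,
and this group is the $\gamma$-part.

(ii) Consider the field $\cW_m\otimes\cW_k\otimes A$ over the square.
Evaluating first one and then the other variable at $0$, we see that every
class $z$ in the domain of $\theta^{m+k}_A$ is the value at $(0,0)$ of a class
$\zeta$ in the $\K$-theory of the reduced crossed product of this field. The
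restriction of the field to the diagonal is $\cW_{m+k}\otimes A$. So the value
of $\zeta$ at $(1,1)$ is $\theta^{m+k}_A(z)$. Restricting instead to the edge
from $(0,0)$ to $(0,1)$, and then to the edge from $(0,1)$ to $(1,1)$, we
obtain the right-hand side.
\end{proof}

\section{Baum-Connes for algebras over the cone of positive forms}
\label{sec-cone}

Let $C$ be the closed cone of positive semi-definite symmetric bilinear forms
on $W$. For $m\geq1$ we have the proper equivariant map
$$\Phi_m:V_m^*\to C,\qquad
\Phi_m(\xi_1,\dots,\xi_m)=\sum_{j=1}^m\xi_j\otimes\xi_j.$$
It vanishes only at the origin, and it is onto for $m\geq2n$.

\begin{prop}\label{prop-cone}
Suppose that $\Sp_{2n-2}(\RR)$ satisfies BCC. Let $B$ be an $H$-algebra which
admits a continuous equivariant map
$\varphi:\widehat B\to C\smallsetminus\{0\}$. Then $H$ satisfies BC for $B$.
\end{prop}
\begin{proof}
The spectrum of $\Ind_H^GB$ is $G\times_H\widehat B$, and it maps to
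$C\smallsetminus\{0\}$ by $[g,\pi]\mapsto g\varphi(\pi)$. By Theorem
\ref{thm-known}(i) we may therefore assume $H=G$.

For $k\geq1$ let $C_{k,j}$ be the set of forms of rank $k$ such that $\sigma$
has rank $2j$ on the kernel. Order the pairs $(k,j)$ lexicographically. The
union of the sets $C_{k,j}$ over an initial segment is then closed in
$C\smallsetminus\{0\}$. By the six-term sequence it suffices to treat the
subquotient of $B$ over a single non-empty set $C_{k,j}$.

Let $U\neq W$ be the kernel of a form in $C_{k,j}$, and let $P$ be the
stabilizer of $U$ in $G$. By Witt's theorem the kernels of the forms in
$C_{k,j}$ make up a single $G$-orbit in the Grassmannian. This orbit is locally
closed, and so
$$C_{k,j}\cong G\times_P\Pos(W/U),$$
where $\Pos(W/U)$ is the space of positive definite forms on $W/U$. The image
$L$ of the real algebraic group $P$ in $\GL(W/U)$ is closed and has finitely
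many components, and it acts properly on $\Pos(W/U)$. Let $K$ be a maximal
compact subgroup of $L$. By the theorem of Abels \cite{Ab} there is a
continuous $L$-map $\Pos(W/U)\to L/K$. If $M$ is the inverse image of $K$ in
$P$, we obtain a continuous $G$-map $C_{k,j}\to G/M$. By parts (i) and (ii) of
Theorem \ref{thm-known}, it remains to show that $M$ satisfies BCC.

The group $M$ acts on the symplectic space $F=U/(U\cap U^\perp)$. The dimension
of $F$ is even and smaller than $2n$, so $\Sp(F)$ satisfies BCC. The
homomorphism $M\to\Sp(F)$ is onto. Indeed, if $F'$ is a complement of
$U\cap U^\perp$ in $U$, then $\Sp(F')$, extended by the identity on
$F'^\perp$, preserves $U$ and acts trivially on $W/U$.

The kernel $N$ of this homomorphism preserves the flag
$U\cap U^\perp\subseteq U\subseteq W$. It acts trivially on $F$, and it
preserves inner products on $W/U$ and on
$U\cap U^\perp\subseteq U^\perp\cong(W/U)^*$. Thus $N$ is a closed subgroup of
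an extension of a compact group by a unipotent group, and it is amenable. Now
Theorem \ref{thm-known}(iii) applies.
\end{proof}

\begin{cor}\label{cor-origin}
Suppose that $\Sp_{2n-2}(\RR)$ satisfies BCC. For $Z=C$ or $Z=V_m^*$ and for
every $H$-algebra $A$, evaluation at the origin induces an isomorphism
$$Q_*(H,C_0(Z)\otimes A)\cong Q_*(H,A).$$
\end{cor}
\begin{proof}
Proposition \ref{prop-cone} applies to the ideal
$C_0(Z\smallsetminus\{0\})\otimes A$, by means of $\Phi_m$ in the second case.
The claim follows from the six-term sequence.
\end{proof}

\section{A continuous field which is uniform in the number of oscillators}
\label{sec-uniform}

The aim of this section is the following result. It needs no assumption on the
Baum-Connes conjecture.

\begin{prop}\label{prop-vanish}
Let $A$ be an $H$-algebra and let
$y\in\K_*\big((C_0(C)\otimes A)\rtimes_rH\big)$. Then
$\theta^m_A(\Phi_m^*y)=0$ for all sufficiently large $m$.
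\end{prop}

We regard the elements $q$ of the symmetric square $S^2W$ as quadratic forms on
$W^*$. The cone $C$ is then the set of linear functionals $\ell$ on $S^2W$
which are non-negative on the open cone $\mathcal P$ of positive definite
forms, and $\Phi_m(\xi)(q)=\sum_jq(\xi_j)$.

For $v\in W$ let $X_j(v)$ be the generator belonging to the $j$-th copy of $W$
in $V_m$. There is a unique linear map $q\mapsto\hat q_m$ from $S^2W$ to the
symmetric operators on the Schwartz space $\mathcal S(\RR^{nm})$ which sends
$v^2$ to $\sum_jX_j(v)^2$. It has the following properties.
\begin{itemize}
\item If $q\geq0$, then $\hat q_m\geq0$, because $q$ is a sum of squares.
\item For $q,q'\in S^2W$ there is $p\in S^2W$, independent of $m$, with
$[\hat q_m,\hat q'_m]=i\hat p_m$. (Up to sign, $p$ is the Poisson bracket.)
\item If $q\in\mathcal P$, then $q=\sum_k\lambda_k(u_k^2+v_k^2)$ with
$\lambda_k>0$ in a suitable symplectic basis, by Williamson's theorem. Thus
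$\hat q_m$ is a harmonic oscillator. It is essentially self-adjoint, its
resolvents preserve the Schwartz space, and
\begin{equation}\label{eq-zero}
\hat q_m\geq m\,e(q),\qquad e(q):=\sum_k\lambda_k>0.
\end{equation}
\end{itemize}

\begin{lem}\label{lem-resolvent}
For $q\in\mathcal P$ there is an element $r_{q,m}\in\cW_m$ with
$$r_{q,m}(t)=(1+t\hat q_m)^{-1}\quad(t>0),\qquad
r_{q,m}(0)(\xi)=\big(1+\Phi_m(\xi)(q)\big)^{-1}.$$
It satisfies $g\cdot r_{q,m}=r_{gq,m}$ for $g\in G$.
\end{lem}
\begin{proof}
Let $s>0$. By Mehler's formula (see \cite{Fo}), $e^{-st\hat q_1}$ is the image
in the fibre over $t$ of the function in $L^1(W)$ with Fourier transform
$$\prod_k\frac1{\cosh(st\lambda_k)}
\exp\Big(-\frac{\tanh(st\lambda_k)}{t}\,(u_k^2+v_k^2)\Big).$$
This Gaussian depends continuously in $L^1(W)$ on
$(s,t)\in(0,\infty)\times[0,1]$, and for $t=0$ its Fourier transform is
$e^{-sq}$. Taking $m$-th tensor powers we get a continuous map $s\mapsto h_s$
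into the unit ball of $\cW_m$. Put $r_{q,m}=\int_0^\infty e^{-s}h_s\,ds$. The
last assertion holds in each fibre, because $g$ transforms $X_j(v)$ into
$X_j(gv)$.
\end{proof}

Let $r_q=(r_{q,m})_m\in\prod_m\cW_m$, and let $\cD$ be the $C^*$-subalgebra
generated by the elements $fr_q$ with $f\in C([0,1])$ and $q\in\mathcal P$. If
$\lambda\geq1$ and $q\leq\lambda q'$, then
$1+t\hat q_m\leq\lambda(1+t\hat q_m')$, and therefore
\begin{equation}\label{eq-mono}
r_{q'}\leq\lambda r_q.
\end{equation}
Since $0\leq r_q\leq1$, this shows that $q\mapsto r_q$ is norm continuous. So
$\cD$ is a separable $C([0,1])$-algebra with a continuous action of $G$. For
$\delta\in[0,1]$ we write $\cD_\delta$ for its restriction to $[0,\delta]$. In
particular $\cD_0$ is the fibre at $0$, and it is the inductive limit of the
algebras $\cD_\delta$ as $\delta\to0$.

\begin{lem}\label{lem-limit}
There is an equivariant isomorphism $\cD_0\cong C_0(C)$ which sends $r_q$ to
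the function $\ell\mapsto(1+\ell(q))^{-1}$.
\end{lem}
\begin{proof}
Fix $q,q'\in\mathcal P$, and choose $p$ with $[\hat q_m,\hat q'_m]=i\hat p_m$.
Choose $\kappa>0$ with $\pm p\leq\kappa q$ and $\pm p\leq\kappa q'$. For given
$m$ and $t>0$ we abbreviate
$$a=t\hat q_m,\quad a'=t\hat q'_m,\quad b=t\hat p_m,\quad
r=(1+a)^{-1},\quad r'=(1+a')^{-1}.$$
Then $[a,a']=itb$. The inequalities $\pm b\leq\kappa a$ and
$\pm b\leq\kappa a'$ give $\|rbr\|\leq\kappa$ and $\|r'br'\|\leq\kappa$. On the
Schwartz space we have
\begin{align*}
[r,r']&=rr'[a,a']r'r,\\
(1+a+a')rr'&=r+r'-rr'+r[a,a']rr'.
\end{align*}
Multiply the second identity on the left by $(1+a+a')^{-1}$. We find that the
two elements
\begin{equation}\label{eq-rel}
[r_q,r_{q'}]\qquad\text{and}\qquad
r_qr_{q'}-r_{q+q'}(r_q+r_{q'}-r_qr_{q'})
\end{equation}
of $\cD$ have norm at most $\kappa t$ over the point $t$, {\em for all $m$}.
This is also true for $t=0$. Hence both elements vanish in $\cD_0$. In
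particular, $\cD_0$ is commutative.

Let $\chi$ be a character of $\cD_0$. Any two elements of $\mathcal P$ are
comparable up to a constant. So by \eqref{eq-mono}, if $\chi$ vanished on one
$r_q$, it would vanish on all of them, which is impossible. We can thus write
$\chi(r_q)=(1+\ell(q))^{-1}$ with a continuous function
$\ell:\mathcal P\to[0,\infty)$. The vanishing of the second element in
\eqref{eq-rel} says that $\ell(q+q')=\ell(q)+\ell(q')$. Therefore $\ell$
extends to a linear functional, and $\ell\in C$.

Now take the component $m=2n$ and evaluate at $t=0$. As $\Phi_{2n}$ is proper
and onto, this gives an equivariant homomorphism $\cD_0\to C_0(C)$ with the
stated values on the generators. It is surjective by the Stone-Weierstrass
theorem. We have just seen that every character of $\cD_0$ factors through it,
so it is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-vanish}]
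Maximal tensor products, reduced crossed products by $H$ and $\K$-theory all
commute with inductive limits. By Lemma \ref{lem-limit}, the class $y$
therefore lifts to a class
$$\tilde y\in\K_*\big((\cD_\delta\otimes_{\max}A)\rtimes_rH\big)$$
for some $\delta>0$.

Projection to the $m$-th component gives an equivariant homomorphism from
$\cD_\delta$ to the restriction of $\cW_m$ to $[0,\delta]$. On the fibres at
$0$ it is $\Phi_m^*:C_0(C)\to C_0(V_m^*)$, as one sees on the generators.
Consequently
$$\theta^m_A(\Phi_m^*y)=(\pi_m)_*\tilde y,$$
where $\pi_m:\cD_\delta\to\cK_m$ is the evaluation of the $m$-th component at
$\delta$.

By \eqref{eq-zero} we have $\|\pi_m(r_q)\|\leq(1+\delta m\,e(q))^{-1}$, which
tends to $0$ as $m\to\infty$. So the maps $\pi_m$ combine to an equivariant
homomorphism from $\cD_\delta$ into the $c_0$-direct sum $\bigoplus_m\cK_m$.
The $\K$-theory of $\big(\bigoplus_m\cK_m\otimes A\big)\rtimes_rH$ is the
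algebraic direct sum of the groups $\K_*((\cK_m\otimes A)\rtimes_rH)$. Hence
only finitely many of the classes $(\pi_m)_*\tilde y$ are non-zero.
\end{proof}

\section{The general case}\label{sec-general}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
(i) The map $\theta^m_A$ commutes with $\gamma$, and by Lemma
\ref{lem-theta}(i) it is injective on the $\gamma$-part. So its kernel lies in
$Q_*(H,C_0(V_m^*)\otimes A)$. By Corollary \ref{cor-origin}, evaluation at the
origin identifies this group with $Q_*(H,A)$.

Let $x\in Q_*(H,A)$. By the same corollary there is
$y\in Q_*(H,C_0(C)\otimes A)$ with $y(0)=x$. The classes $z_m=\Phi_m^*y$
satisfy $z_m(0)=x$, and by Proposition \ref{prop-vanish} they lie in
$\ker\theta^m_A$ for all large $m$.

(ii) Suppose that $H$ satisfies BC for $A$. Then
$Q_*(H,C_0(V_2^*)\otimes A)=0$ by Corollary \ref{cor-origin}, and
$Q_*(H,\cK_2\otimes A)=0$ by Morita equivalence. So $\theta^2_A$ is bijective
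by Lemma \ref{lem-theta}(i).

Conversely, suppose that $\theta^2_A$ is injective. Consider the algebras
$$B=\cK_{2j}\otimes C_0(V_{2k}^*)\otimes A,\qquad j,k\geq0,$$
where $\cK_0=\CC$ and $V_0=0$. For every nuclear $H$-algebra $D$, evaluation at
the origin of $V_{2k}^*$, followed by the Morita equivalence between $\cK_{2j}$
and $\CC$, gives an isomorphism $Q_*(H,D\otimes B)\cong Q_*(H,D\otimes A)$. We
apply this to $D=C_0(V_2^*)$ and to $D=\cK_2$. By naturality, these
isomorphisms identify the restrictions of $\theta^2_B$ and $\theta^2_A$ to the
$(1-\gamma)$-parts. Together with Lemma \ref{lem-theta}(i), this shows that
$\theta^2_B$ is injective.

By Lemma \ref{lem-theta}(ii), every $\theta^{2m}_A$ is a composition of maps
$\theta^2_B$ of this kind, and so it is injective. Part (i) now gives
$Q_*(H,A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The implication (i)$\Rightarrow$(ii) is Proposition \ref{prop-elpw}. For
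(ii)$\Rightarrow$(iii), apply (ii) to the connected Lie group $W\rtimes G$ and
use \eqref{eq-jacobi}.

Assume (iii). We show by induction on $n$ that $\Sp_{2n}(\RR)$ satisfies BCC.
This is trivial for $n=0$. Let $n\geq1$ and let $A$ be an
$\Sp_{2n}(\RR)$-algebra. By Lemma \ref{lem-theta}(ii), $\theta^2_A$ is the
composition of two maps which are injective by (iii). The induction hypothesis
allows us to apply Theorem \ref{thm-main1}(ii), so $\Sp_{2n}(\RR)$ satisfies BC
for $A$. Statement (i) now follows from Lemma \ref{lem-red}.
\end{proof}

\begin{remark}
A proof of (iii) would have to use the reduced norm. For $n\geq2$ the
semidirect product of the Heisenberg group with $\Sp_{2n}(\RR)$ has property
(T). Its Kazhdan projection defines a projection in the full crossed product
$\cW_1\rtimes G$. This projection vanishes over every $t>0$. Over $t=0$ its
class is non-zero, since the trivial representation sends it to $1$. So the
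analogue of (iii) for full crossed products fails, already for $A=\CC$.
\end{remark}

\section{Relations to noncommutative tori}\label{sec-tori}

Let $n=2$, so that the hypothesis of Theorem \ref{thm-main1} holds. Let
$\Gamma\subseteq\Sp_4(\ZZ)$, and put $V=V_2=\RR^8$ and $\Lambda=\ZZ^8$. We prove
the following more precise form of Corollary \ref{cor-tori}.

\begin{prop}
If $\Gamma$ does not satisfy BC for $\CC$, then there is a class
$w\in\K_*\big(E(\Lambda\rtimes\Gamma,\CC,c)\big)$ with $\ev_{0*}w\neq0$ and
$\ev_{t*}w=0$ for all $t\in(0,1]$.
\end{prop}
\begin{proof}
By Theorem \ref{thm-main1} there is a class $z\in Q_*(\Gamma,C_0(V^*))$ with
$z(0)\neq0$ and $\theta^2_\CC(z)=0$. By \eqref{eq-jacobi} it extends to a class
$\tilde z\in\K_*(E(V\rtimes\Gamma,\CC,c))$, and $\ev_{t*}\tilde z=0$ for all
$t>0$.

The unital inclusion $\CC\to C(V/\Lambda)$ is equivariant for $V\rtimes\Gamma$,
so it induces a homomorphism
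$$\iota:E(V\rtimes\Gamma,\CC,c)\to E(V\rtimes\Gamma,C(V/\Lambda),c)$$
which commutes with the evaluations. Apply Green's imprimitivity theorem
\cite{Gr} to the stabilized action from the proof of Proposition
\ref{prop-elpw}. It shows that the target of $\iota$ is Morita equivalent to
$E(\Lambda\rtimes\Gamma,\CC,c)$, again compatibly with the evaluations. Let $w$
correspond to $\iota_*\tilde z$. Then $\ev_{t*}w=0$ for $t>0$.

Over $t=0$, the map $\iota$ is induced by the $\Gamma$-equivariant homomorphism
$$C_0(V^*)=C^*(V)\to C(V/\Lambda)\rtimes V.$$
The algebra on the right acts $\Gamma$-equivariantly by compact operators on
$L^2(V/\Lambda)\cong\ell^2(\Lambda^\perp)$, where $\Lambda^\perp\subseteq V^*$
is the dual lattice. The resulting representation of $C_0(V^*)$ is the
restriction to $\Lambda^\perp$, followed by the diagonal embedding of
$$c_0(\Lambda^\perp)=\CC\oplus c_0(\Lambda^\perp\smallsetminus\{0\}).$$
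Proposition \ref{prop-cone} gives
$Q_*(\Gamma,c_0(\Lambda^\perp\smallsetminus\{0\}))=0$. So the image of $z$ in
$\K_*(\cK(\ell^2(\Lambda^\perp))\rtimes_r\Gamma)$ equals the image of $z(0)$
under the embedding of $\CC$ as a $\Gamma$-invariant corner of rank one. This
embedding induces an isomorphism in $\K$-theory, and $z(0)\neq0$. Hence
$\ev_{0*}w\neq0$.
\end{proof}

The class $w$ is non-zero and lies in the kernel of every $\ev_{s*}$ with
$s\in(0,1]$. This proves Corollary \ref{cor-tori}.

\end{document}
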